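\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sup}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\title[An optimal XOR lemma for real polynomials]{An optimal XOR lemma for superpositions of real polynomials under log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how well the product of $n$ bits, one taken from each of $n$ independent log-concave random vectors, can be recovered from real polynomials of degree $D$. For arbitrary unbiased bits, we show that a normalized sum of $r$ measurable functions, each depending on $m$ such polynomials, has squared correlation at most $r2^m e^{-cn/D}$ with this product. The constant $c$ is absolute, and the order $n/D$ of the exponent is optimal. No condition is imposed on the dimensions, on the coefficients, or on the regularity of the bits or of the outer functions. We also show that, on the cube, one function of one polynomial of degree $D+1$ may require exponentially many terms of degree $D$.
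\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

An XOR lemma for a class of functions says that the product of $n$ independent signs has exponentially small correlation with every member of the class. For polynomials of degree $D$ over $\mathbb{F}_2$, such lemmas were obtained by repeated differencing in \cite{ViWi2008}, \cite{BKSSZ2010}. The exponent there has the form $n/2^{O(D)}$, so the bounds become empty when $D$ reaches the order of $\log n$. This limitation was overcome only recently in \cite{CHLLTV2026}, for products of majorities.

For real polynomials of continuous variables there is a further difficulty. One real number can hold arbitrarily many bits, and a sufficiently irregular function can read them all. Kolmogorov's theorem \cite{Ko1957} shows how much can be done in this way: every continuous function on an $n$-dimensional cube is a sum of $2n+1$ terms $\sigma(P(x))$, with $P$ a sum of continuous functions of one variable. We consider the problem of how many terms are needed, as $n$ grows, if the inner functions $P$ are polynomials of degree $D$, the outer functions $\sigma$ are unrestricted, and only an approximation in $L^2$ is required. Exponential lower bounds for explicit functions are known when $D=1$, beginning with \cite{ElSh2016}, \cite{Da2017}. We know of none, for general $\sigma$, when $D\geq 2$.

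This paper has three aims. First, we prove an XOR lemma for these superpositions with exponent $n/D$, valid for all measurable signs and all log-concave measures. Second, we show that this exponent cannot be improved. Third, we show that on the cube each degree is exponentially more efficient than the preceding one.

\subsection{Background on polynomial superpositions}\label{ssBackground}

Let $r,m,D$ be positive integers, and let $\mu$ be a probability measure on $\R^d$. We write $\Sup(r,m,D)$ for the set of functions
\begin{equation}\label{eSuperposition}
	F(x) = \sum_{s=1}^r \sigma_s(P_s(x)),
\end{equation}
where each $P_s:\R^d\to\R^m$ is a polynomial map of total degree at most $D$, and each $\sigma_s:\R^m\to\C$ is a Borel function with $\sigma_s\circ P_s\in L^2(\mu)$. The measure will be clear from the context. We call $F$ smooth if every $\sigma_s$ lies in $C_c^\infty(\R^m)$. Since $C_c^\infty(\R^m)$ is dense in $L^2$ of the image of $\mu$ under $P_s$, every element of $\Sup(r,m,D)$ is a limit in $L^2(\mu)$ of smooth ones.

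The qualitative theory of sums like (\ref{eSuperposition}), with fixed differentiable inner functions, is surveyed in \cite{ViHe1967}. We recall the quantitative results closest to ours.

When $m=D=1$, the sum (\ref{eSuperposition}) is a neural network with one hidden layer. Exponential lower bounds for $r$ are proved in \cite{ElSh2016}, \cite{VJOB2022} for special heavy-tailed measures, and in \cite{Da2017}, \cite{SaReVa2024} for compactly supported measures under a bound on the weights. Lower bounds for the Gaussian measure, obtained by flattening Hermite tensors, appear in \cite{Br2026}. The linearity of the $P_s$ is essential in these works. Indeed, the hard functions of \cite{ElSh2016} and \cite{Da2017} belong to $\Sup(1,1,2)$.

For general $D$, Kayal \cite{Ka2012} showed that $2^{\Omega(n/D)}$ terms are needed to write $x_1\cdots x_n$ exactly as a sum of powers of polynomials of degree $D$. His method of shifted partial derivatives was developed further in \cite{GKKS2014} and applied to general polynomial outer functions in \cite{KuSa2017}. It is the algebraic ingredient of our proof. In its original form it concerns identities, and it gives no estimate for an approximation error. Rank bounds which survive approximation have recently been proved for quantum states \cite{WWLL2026}, \cite{Re2026}. In particular, \cite{WWLL2026} treats the approximation of tensor powers by sums of Gaussians, which corresponds to $D=2$ with exponential outer functions.

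Finally, suppose that $\mu$ is Gaussian and $F=\sgn P$. The noise sensitivity bound of Kane \cite{Kan2011} then implies that the squared correlation of $F$ with a product of $n$ unbiased signs of independent blocks is $O(D/\sqrt{n})$. Like \cite{Kan2011}, we restrict polynomials to curves on which they become trigonometric polynomials.

We use the following conventions. A probability measure is log-concave if it has a log-concave density on some affine subspace. We write
\[
	(f_1\otimes\dots\otimes f_n)(x_1,\dots,x_n)=f_1(x_1)\cdots f_n(x_n),
\]
and we write $\Var_\mu f$ for the variance of $f$ under $\mu$. The uniform probability measure on $[-1,1]^n$ is $U_n$. We set $\T=\R/2\pi\Z$. An integral written without a differential is taken over $\T$ or $\T^n$ with respect to the Haar probability measure, and $\|\cdot\|$ is the corresponding $L^2$ norm. For $a\in\Z^n$ we put $|a|=\sum|a_j|$. A trigonometric polynomial has degree at most $D$ if all its frequencies $a$ satisfy $|a|\leq D$.

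\subsection{Statement of results}

Our main result is the following. Unlike the usual XOR lemmas, it does not assume that the individual functions $f_j$ are hard to compute. Only their variances matter.

\begin{theorem}\label{tXOR}
For $j=1,\dots,n$, let $\mu_j$ be a log-concave probability measure on $\R^{d_j}$, and let $f_j:\R^{d_j}\to[-1,1]$ be a Borel function. Put $\mu=\mu_1\otimes\dots\otimes\mu_n$ and $f=f_1\otimes\dots\otimes f_n$. Then, for all $r,m,D\geq1$ and all $F\in\Sup(r,m,D)$,
\begin{equation}\label{eXOR}
	\left|\int Ff\,d\mu\right|^2 \leq r\,2^m\exp\left(-\frac{c}{D}\sum_{j=1}^n\Var_{\mu_j}f_j\right)\int|F|^2\,d\mu,
\end{equation}
where $c=10^{-7}$.
\end{theorem}

We have not tried to optimize $c$. The dependence on the other parameters can be tested on the parity of the signs of the coordinates,
\[
	\chi_n(x)=\sgn(x_1)\cdots\sgn(x_n),\quad x\in[-1,1]^n.
\]

\begin{theorem}\label{tSharp}
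Let $1\leq D\leq n$ and $\mu=U_n$.
\begin{enumerate}
	\item\label{iCorrelation} There is a real polynomial $P$ of degree at most $D$ with
	\[
		\left|\int e^{iP}\chi_n\,dU_n\right|\geq e^{-8n/D}.
	\]
	\item\label{iExact} The function $\chi_n$ belongs to $\Sup(1,\lceil n/D\rceil,D)$.
	\item\label{iTerms} If $D\geq2$ and $0<\eps<1$, there is an $F\in\Sup(r,1,D)$ with
	\[
		\|F-\chi_n\|_{L^2(U_n)}\leq\eps,\quad \log r\leq C\,\frac{n}{D}\log\frac{2n}{\eps},
	\]
	where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

Thus the rate of decay in (\ref{eXOR}), and the range of $m$ in which (\ref{eXOR}) is nontrivial, are optimal up to absolute constants. The range of $\log r$ is optimal up to a factor of order $\log n$, which we do not know how to remove.

\begin{remark}
Some hypothesis on the measures is necessary in Theorem \ref{tXOR}. The linear form $\sum 2^jx_j$ is injective on $\{-1,1\}^n$, so every function on the discrete cube lies in $\Sup(1,1,1)$. It is also necessary that the $f_j$ be real. If $p$ is a real polynomial of degree at most $D$, all tensor powers of $e^{ip}$ lie in $\Sup(1,1,D)$.
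\end{remark}

Our third result shows that, among Lipschitz phases on an interval, these polynomials are the only exceptions.

\begin{theorem}\label{tPhase}
Let $D\geq1$, and let $\phi:[-1,1]\to\R$ be a Lipschitz function which is not a polynomial of degree at most $D$. There is a constant $c_1=c_1(\phi,D)>0$ such that, for all $n,r,m\geq 1$ and all $F\in\Sup(r,m,D)$,
\[
	\left|\int F(x)\,e^{-i(\phi(x_1)+\dots+\phi(x_n))}\,dU_n(x)\right|^2\leq r\,2^me^{-c_1n}\int|F|^2\,dU_n.
\]
\end{theorem}

\subsection{Corollaries on prediction and approximation}

We record three consequences, whose short proofs are in Section \ref{ssCorollaries}. The first says that a list of polynomial statistics whose length is a small multiple of $n/D$ is nearly independent of a product of $n$ unbiased bits.

\begin{corollary}\label{cPrediction}
In Theorem \ref{tXOR}, suppose that each $f_j$ takes the values $\pm1$ and has mean zero. Let $X$ have law $\mu$, and let $P$ be a polynomial map of degree at most $D$ with values in $\R^m$. Then the conditional laws of $P(X)$ given $f(X)=1$ and given $f(X)=-1$ are at total variation distance at most $2^{m/2}e^{-cn/(2D)}$.
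\end{corollary}

The second concerns approximation. With too few terms, one can hardly do better than to take $F=0$.

\begin{corollary}\label{cApproximation}
Under the same assumptions on the $f_j$, every $F\in\Sup(r,m,D)$ satisfies
\[
	\|F-f\|_{L^2(\mu)}^2\geq1-r\,2^me^{-cn/D}.
\]
\end{corollary}

The third separates consecutive degrees, in the way that \cite{ElSh2016} and \cite{Da2017} separate degree two from degree one.

\begin{corollary}\label{cHierarchy}
For each $D\geq1$ there is a $c_D>0$ such that the function
\[
	H(x)=\cos(x_1^{D+1}+\dots+x_n^{D+1}),
\]
which belongs to $\Sup(1,1,D+1)$, satisfies
\[
	\|F-H\|^2_{L^2(U_n)}\geq\frac12-r\,2^{m+1}e^{-c_Dn},\quad\forall F\in\Sup(r,m,D).
\]
\end{corollary}

\subsection{Plan of the paper}

In Section \ref{sRank} we prove an inequality on the torus which reduces correlation bounds in $n$ variables to the construction of weights in one variable. Section \ref{sSigns} constructs such weights for every function on the circle with values $\pm1$. Section \ref{sLogConcave} passes from circles to log-concave measures and proves Theorem \ref{tXOR}. Theorem \ref{tPhase} is proved in Section \ref{sPhases} by a perturbation argument. Section \ref{sComputations} contains the proofs of Theorem \ref{tSharp} and of the corollaries, followed by two examples.

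\section{A rank inequality on the torus}\label{sRank}

By a periodic superposition, we mean a function
\begin{equation}\label{ePeriodic}
	G=\sum_{s=1}^r\sigma_s\circ T_s:\T^n\to\C,
\end{equation}
where $\sigma_s\in C^\infty(\R^m)$ and the $m$ components of each $T_s$ are real trigonometric polynomials of degree at most $D$. Fixing some of the variables gives a function of the same kind.

We will associate with $G$ a matrix whose columns come from shifted partial derivatives of $G$. A weighted trace of this matrix will be the correlation to be estimated, and its Hilbert--Schmidt norm will be controlled by an $L^2$ norm of $G$. The form (\ref{ePeriodic}) is used only to show that the columns satisfy many linear relations. For this reason, the sizes of the $\sigma_s$ and of their derivatives never enter.

\subsection{A weighted trace inequality}

We need a weighted form of the inequality $|\operatorname{tr}L|^2\leq\|L\|_{HS}^2\operatorname{rank}L$.

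\begin{lemma}\label{lTrace}
Let $A$ be a countable set, let $L=(L_{ab})_{a,b\in A}$ be a Hilbert--Schmidt matrix, and let $w_b>0$ for $b\in A$. Let $\{y_\iota\}$ be a countable family in $\ell^2(A)$, and let $\tau_\iota>0$ satisfy $\sum\tau_\iota<\infty$. Suppose that, for each $b$, the column $L_b$ lies in the span of $\{y_\iota\::\:\tau_\iota\geq w_b\}$. Then
\[
	\left(\sum_{b\in A}\sqrt{w_b}\,|L_{bb}|\right)^2\leq\|L\|_{HS}^2\sum_\iota\tau_\iota.
\]
\end{lemma}

\begin{proof}
Number the $y_\iota$ so that $\tau_\iota$ is nonincreasing. The Gram--Schmidt process gives orthogonal vectors $e_\iota$, each of norm one or zero, whose initial segments have the same spans as those of the $y_\iota$. The set $\{\iota\::\:\tau_\iota\geq w_b\}$ is a finite initial segment, so
\[
	w_b|L_{bb}|^2=w_b\left|\sum_{\tau_\iota\geq w_b}\langle L_b,e_\iota\rangle e_\iota(b)\right|^2\leq\|L_b\|_{\ell^2}^2\sum_\iota\tau_\iota|e_\iota(b)|^2.
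\]
We take square roots, sum over $b$, and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Admissible weights and their products}

Fix two parameters
\begin{equation}\label{eParameters}
	0<t<1,\quad 0<w\leq t^D/2.
\end{equation}
Let $Z=\sum_{a\in\Z}t^{|a|}=(1+t)/(1-t)$, and for $k\in\Z$ let
\begin{equation}\label{eLambda}
	\lambda_k=\frac1Z\sum_{a\in\Z}t^{(|a|+|a-k|)/2}=t^{|k|/2}\left(1+\frac{|k|}{Z}\right).
\end{equation}
To check the second equality, note that each of the $|k|+1$ integers $a$ between $0$ and $k$ contributes $t^{|k|/2}$ to the sum, while the others contribute $2t^{|k|/2}t/(1-t)$ in total. For a function $g$ on $\T$, we set
\[
	\|g\|_t^2=\sum_{k\in\Z}\lambda_k|\hat{g}(k)|^2.
\]

Let $f\in L^\infty(\T)$. We say that a nonnegative $\omega\in L^\infty(\T)$ is an admissible weight for $f$ if one of the following two conditions holds.
\begin{enumerate}
	\item[(A)] There are $v_0,v_1\in L^\infty(\T)$ and an operator $\nabla=\kappa\partial_\theta+q(\theta)$, with $\kappa\in\C$ and $q$ a trigonometric polynomial of degree at most $D$, such that every $\psi\in C^\infty(\T)$ satisfies
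	\begin{equation}\label{eTraceCondition}
		\int f\psi=\int v_0\psi+\sqrt{w}\int v_1\nabla\psi
	\end{equation}
	and
	\begin{equation}\label{eNormCondition}
		Q(\psi):=\sum_{\alpha,\beta\in\{0,1\}}\|v_\alpha\nabla^\beta\psi\|_t^2\leq\int|\psi|^2\omega.
	\end{equation}
	\item[(B)] We have $\omega>0$ and $\int|f|^2/\omega\leq1$.
\end{enumerate}

\begin{proposition}\label{pTensor}
For $j=1,\dots,n$, let $f_j\in L^\infty(\T)$, and let $\omega_j$ be a finite convex combination of admissible weights for $f_j$. Then every periodic superposition (\ref{ePeriodic}) satisfies
\begin{equation}\label{eTensor}
	\left|\int G\,(f_1\otimes\dots\otimes f_n)\right|^2\leq r\,2^m\int|G|^2\,(\omega_1\otimes\dots\otimes\omega_n).
\end{equation}
\end{proposition}

\begin{proof}
The left side of (\ref{eTensor}) does not depend on the weights, and the right side is linear in each of them. We may therefore assume that every $\omega_j$ is admissible.

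Suppose first that every $\omega_j$ satisfies (A), with data $v_{j,0},v_{j,1},\nabla_j$. We let $\nabla_j$ act in the variable $\theta_j$. For $\alpha,\beta\in\{0,1\}^n$, write $v_\alpha=\bigotimes_jv_{j,\alpha_j}$ and $\nabla^\beta=\prod_j\nabla_j^{\beta_j}$. For any $\Psi\in C^\infty(\T^n)$, define a matrix indexed by $A=\Z^n\times\{0,1\}^n$ by
\[
	L(\Psi)_{(a,\alpha),(b,\beta)}=Z^{-n/2}t^{(|a|+|b|)/4}\int e^{-ia\cdot\theta}v_\alpha\,e^{ib\cdot\theta}\nabla^\beta\Psi.
\]

When $n=1$, formula (\ref{eLambda}) gives $\|L(\psi)\|_{HS}^2=Q(\psi)$. For general $n$, the map $L$ restricted to trigonometric polynomials is the tensor product of $n$ maps in one variable. Inequalities between nonnegative Hermitian forms are preserved by tensor products, so (\ref{eNormCondition}) implies that
\begin{equation}\label{eHS}
	\|L(\Psi)\|_{HS}^2\leq\int|\Psi|^2\,(\omega_1\otimes\dots\otimes\omega_n)
\end{equation}
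for trigonometric polynomials $\Psi$. Approximation in $C^n$ and Fatou's lemma extend (\ref{eHS}) to all smooth $\Psi$.

We give the index $(b,\beta)$ the weight $w_{(b,\beta)}=t^{|b|}w^{|\beta|}$. Summing first over $b$, we find that
\begin{equation}\label{eWeightedTrace}
\begin{aligned}
	\sum_{b,\beta}\sqrt{w_{(b,\beta)}}\,L(\Psi)_{(b,\beta),(b,\beta)}&=Z^{n/2}\sum_\beta w^{|\beta|/2}\int v_\beta\nabla^\beta\Psi
	\\ &=Z^{n/2}\int\Psi\,(f_1\otimes\dots\otimes f_n).
\end{aligned}
\end{equation}
The last equality follows from (\ref{eTraceCondition}) when $\Psi$ is a product of functions of one variable, and by linearity and approximation in general.

We now take $\Psi=G$. For $1\leq s\leq r$, $\nu\in\mathbb{N}_0^m$, and $k\in\Z^n$, let
\[
	Y_{s,\nu,k}=e^{ik\cdot\theta}\,(\partial^\nu\sigma_s)\circ T_s,\quad \tau_{s,\nu,k}=2^{-|\nu|}t^{|k|}.
\]
Then $\sum\tau_{s,\nu,k}=r2^mZ^n$. By the chain rule, $\nabla_jY_{s,\nu,k}$ is a linear combination of functions $Y_{s,\nu',k'}$ with $|\nu'|\leq|\nu|+1$ and $|k'|\leq|k|+D$. Hence $e^{ib\cdot\theta}\nabla^\beta G$ is a linear combination of functions $Y_{s,\nu,k}$ with $|\nu|\leq|\beta|$ and $|k|\leq|b|+D|\beta|$. For these indices, (\ref{eParameters}) gives
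\[
	\tau_{s,\nu,k}\geq t^{|b|}(t^D/2)^{|\beta|}\geq w_{(b,\beta)}.
\]
Lemma \ref{lTrace} therefore applies to $L(G)$, with the square-summable vectors
\[
	y_{s,\nu,k}(a,\alpha)=t^{|a|/4}\int e^{-ia\cdot\theta}v_\alpha Y_{s,\nu,k}.
\]
We insert (\ref{eHS}) and (\ref{eWeightedTrace}) in its conclusion. The factor $Z^n$ cancels, and we obtain (\ref{eTensor}).

In the general case, let $S$ be the set of $j$ for which $\omega_j$ does not satisfy (A). Fix the variables $\theta_S=(\theta_j)_{j\in S}$, and use the case already proved in the remaining variables. (If none remain, that case is just the inequality $1\leq r2^m$.) Writing $f_S$ and $\omega_S$ for the tensor products over $S$, we see that the modulus of the integral on the left of (\ref{eTensor}) is at most
\[
	\int_{\T^S}|f_S|\left(r2^m\int_{\T^{S^c}}|G|^2\omega_{S^c}\right)^{1/2}.
\]
Since $\int_{\T^S}|f_S|^2/\omega_S\leq1$ by (B), the Cauchy--Schwarz inequality finishes the proof.
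\end{proof}

\section{Admissible weights for functions with two values}\label{sSigns}

Let $f:\T\to\{-1,1\}$ be measurable. The constant $1$ is admissible for $f$ by (B), and our task is to lower it by a multiple of $D^{-1}\Var f$. We will smooth $f$ at a short scale, which lowers $f^2$ where $f$ changes sign, and recover the part that was removed through the derivative in (\ref{eTraceCondition}). This creates error terms in $Q$. They are small because $\|\cdot\|_t$ is a weak norm at scales below $1/D$.

Throughout this section, we take
\[
	h=\frac1{10D},\quad t=e^{-2\sqrt6\,h},\quad w=\frac14,\quad\eps=\frac1{240}.
\]
Since $t^D=e^{-\sqrt6/5}>1/2$, condition (\ref{eParameters}) holds.

\subsection{Comparison with a negative Sobolev norm}

We have $1/Z=\tanh(\sqrt6\,h)\leq\sqrt6\,h$, and $(1+y)(1+y^2/6)\leq e^y$ for $y\geq0$. Taking $y=\sqrt6\,h|k|$ in (\ref{eLambda}), we get $\lambda_k\leq(1+y)e^{-y}\leq(1+h^2k^2)^{-1}$. Therefore
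\begin{equation}\label{eMinusNorm}
	\|g\|_t^2\leq\|g\|_-^2:=\sum_{k\in\Z}\frac{|\hat{g}(k)|^2}{1+h^2k^2}.
\end{equation}
The norm $\|\cdot\|_-$ is dual to the norm given by $\|\varphi\|_+^2=\|\varphi\|^2+h^2\|\varphi'\|^2$, and
\begin{equation}\label{eMinusIdentity}
	\|g\|_-^2+h^2\|g'\|_-^2=\|g\|^2.
\end{equation}

\begin{lemma}\label{lSparse}
Let $u\geq0$ be a bounded function on $\T$ whose average over every arc of length $h$ is at most $\eps$. If $|g|\leq u$ and $\psi\in L^2(\T)$, then
\[
	\|g\psi\|_-^2\leq2\eps\int u|\psi|^2.
\]
\end{lemma}

\begin{proof}
For smooth $\varphi$ and any $\theta$,
\[
	|\varphi(\theta)|^2\leq\int_\theta^{\theta+h}\left(\frac{|\varphi|^2}{h}+2|\varphi\varphi'|\right)dy\leq\frac2h\int_\theta^{\theta+h}\left(|\varphi|^2+h^2|\varphi'|^2\right)dy.
\]
Multiplying by $u(\theta)$, integrating, and using Fubini's theorem gives $\int u|\varphi|^2\leq2\eps\|\varphi\|_+^2$. Hence
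\[
	\left|\int g\psi\overline{\varphi}\right|^2\leq\int u|\psi|^2\int u|\varphi|^2\leq2\eps\|\varphi\|_+^2\int u|\psi|^2,
\]
and the lemma follows by duality.
\end{proof}

\subsection{Construction of the weight}

For $\kappa>0$, let $K_\kappa(y)=(2\kappa)^{-1}e^{-|y|/\kappa}$. Regarding $f$ as a periodic function on $\R$, set
\[
	v=K_\kappa*f,\quad u=|f-v|=1-fv,\quad E(\kappa)=\int u.
\]
Then $|v|\leq1$ and $\hat{v}(k)=\hat{f}(k)/(1+\kappa^2k^2)$. In particular, $v''$ is bounded and
\begin{equation}\label{eResolvent}
	v-\kappa^2v''=f.
\end{equation}
For either choice of sign, $v'=K_\kappa'*(f\mp1)$. Since $\kappa|K_\kappa'|=K_\kappa$, it follows that $\kappa|v'|\leq1\mp v$, and so
\begin{equation}\label{eGradient}
	\kappa|v'|\leq1-|v|\leq\min(1,u).
\end{equation}
Finally, Parseval's identity and $\|f\|=1$ give
\begin{equation}\label{eEnergy}
	E(\kappa)=\sum_k\frac{\kappa^2k^2}{1+\kappa^2k^2}|\hat{f}(k)|^2\leq\int(1-v^2).
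\end{equation}

The smoothing scale has to be adapted to $f$, which may oscillate arbitrarily fast.

\begin{lemma}\label{lScale}
There is a $\kappa\in(0,\eps h]$ such that the average of $u$ over every arc of length $h$ is at most $\eps$ and
\[
	E(\kappa)\geq\frac{\eps h}{2\pi}\Var f.
\]
\end{lemma}

\begin{proof}
Let $M(\kappa)$ be the largest average of $u$ over an arc of length $h$. The function $v$ depends continuously on $\kappa$ in $L^2$, and it tends to $f$ as $\kappa\to0$. Thus $M$ is continuous and tends to zero with $\kappa$. If $M(\eps h)>\eps$, choose $\kappa<\eps h$ with $M(\kappa)=\eps$. A single arc then gives $E(\kappa)\geq\eps h/(2\pi)$, which suffices because $\Var f\leq1$.

Otherwise, choose $\kappa=\eps h$. Let $\Delta(y)=\int|f-f(\cdot-y)|$. Since $1-ab=|a-b|$ for $a,b\in\{-1,1\}$, we have
\[
	E(\kappa)=\int_\R K_1(y)\Delta(\kappa y)\,dy.
\]
The function $\Delta$ is subadditive, and $1/\kappa=2400D$ is an integer, so $\Delta(\kappa y)\geq\kappa\Delta(y)$. Therefore $E(\kappa)\geq\kappa E(1)$. By (\ref{eEnergy}), $E(1)\geq\frac12\Var f$.
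\end{proof}

\begin{proposition}\label{pCircle}
Let $c_0=8\cdot10^{-6}$. For every measurable $f:\T\to\{-1,1\}$, there are admissible weights $\omega,\tilde\omega$ for $f$ such that
\[
	\frac{\omega+\tilde\omega}{2}\leq1-\frac{c_0}{D}\Var f.
\]
\end{proposition}

\begin{proof}
Take $\kappa$ from Lemma \ref{lScale}. We verify (A) with
\[
	\nabla=\kappa\partial_\theta,\quad v_0=v,\quad v_1=2\kappa v',\quad\omega=v^2+\frac u8.
\]
Since $\sqrt{w}=1/2$, condition (\ref{eTraceCondition}) follows from (\ref{eResolvent}) by an integration by parts.

For (\ref{eNormCondition}), write $v_\alpha\nabla\psi=\kappa(v_\alpha\psi)'-\kappa v_\alpha'\psi$. Together with (\ref{eMinusNorm}), this gives
\[
	Q(\psi)\leq\sum_{\alpha=0,1}\left(\|v_\alpha\psi\|_-^2+2\kappa^2\|(v_\alpha\psi)'\|_-^2+2\|\kappa v_\alpha'\psi\|_-^2\right).
\]
Let $B=\int u|\psi|^2$. When $\alpha=0$, the first two terms add up to at most $\|v\psi\|^2$, by (\ref{eMinusIdentity}) and $2\kappa^2\leq h^2$. The third is at most $4\eps B$, by (\ref{eGradient}) and Lemma \ref{lSparse}. When $\alpha=1$, we know from (\ref{eResolvent}) and (\ref{eGradient}) that
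\[
	|v_1|\leq2u,\quad v_1^2\leq4u,\quad|\kappa v_1'|=2u.
\]
Lemma \ref{lSparse} bounds the first term by $8\eps B$ and the third by $16\eps B$. By (\ref{eMinusIdentity}), the second is at most $2\eps^2\|v_1\psi\|^2\leq8\eps^2B$. Altogether,
\[
	Q(\psi)\leq\|v\psi\|^2+(28\eps+8\eps^2)B\leq\int|\psi|^2\omega.
\]
So $\omega$ is admissible.

The weight $\omega$ improves on $1$ only on average, and we use (B) to spread this gain over the circle. Since $0\leq u\leq2$, we have $0\leq\omega\leq5/4$. With $a=1-v^2\in[0,1]$,
\[
	\frac1{2-\omega}=\frac1{1+a}+\frac{u/8}{(1+a)(2-\omega)}\leq1-\frac a2+\frac u6.
\]
By (\ref{eEnergy}), the number $J=\int(2-\omega)^{-1}$ is therefore at most $1-E(\kappa)/3$. The weight $\tilde\omega=J(2-\omega)$ satisfies (B), and
\[
	\frac{\omega+\tilde\omega}2=J+\frac{1-J}2\,\omega\leq1-\frac38(1-J)\leq1-\frac{E(\kappa)}8.
\]
Lemma \ref{lScale} completes the proof, because $\eps h/(16\pi)=(38400\pi D)^{-1}\geq c_0/D$.
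\end{proof}

\section{From circles to log-concave measures}\label{sLogConcave}

Propositions \ref{pTensor} and \ref{pCircle} give an XOR lemma on the torus. We transfer it in turn to arcsine laws, to uniform measures on segments, to log-concave measures on lines, and to general log-concave measures. Each measure is written as a mixture of measures of the preceding kind, in a way which retains a fixed proportion of the variance.

\subsection{Mixtures}

Let $\mathcal{M}$ be a class of probability measures on Euclidean spaces, and let $0<\gamma\leq1$. We say that $\mathcal{M}$ has the XOR property with constant $\gamma$ if
\begin{equation}\label{eProperty}
	\left|\int F\,(f_1\otimes\dots\otimes f_n)\,d\mu\right|^2\leq r\,2^m\prod_{j=1}^n\left(1-\frac\gamma D\Var_{\mu_j}f_j\right)\int|F|^2\,d\mu
\end{equation}
holds for all $n,r,m,D$, all products $\mu$ of measures $\mu_1,\dots,\mu_n\in\mathcal{M}$, all Borel functions $f_j$ with values $\pm1$, and all smooth $F\in\Sup(r,m,D)$.

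\begin{lemma}\label{lMixture}
Suppose that $\mathcal{M}$ has the XOR property with constant $\gamma$, and let $0<\eta\leq 1$. Suppose that, for each $\mu\in\mathcal{M}'$ and each Borel $f$ with values $\pm1$, we can write $\mu=\int\mu^z\,d\rho(z)$, where $\rho$ is a probability measure, $\mu^z\in\mathcal{M}$, and
\[
	\int\Var_{\mu^z}f\,d\rho(z)\geq\eta\Var_\mu f.
\]
Then $\mathcal{M}'$ has the XOR property with constant $\gamma\eta$.
\end{lemma}

\begin{proof}
Decompose each $\mu_j$ according to $f_j$. Apply the square root of (\ref{eProperty}) to $\mu_1^{z_1}\otimes\dots\otimes\mu_n^{z_n}$, integrate with respect to $\rho_1\otimes\dots\otimes\rho_n$, and use the Cauchy--Schwarz inequality. This gives (\ref{eProperty}) for $\mu$, with the $j$th factor replaced by
\[
	\int\left(1-\frac\gamma D\Var_{\mu_j^z}f_j\right)d\rho_j(z)\leq1-\frac{\gamma\eta}D\Var_{\mu_j}f_j. \qedhere
\]
\end{proof}

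\subsection{Measures on lines}

By an arcsine law, we mean the image of the Haar measure of $\T$ under a map $\theta\mapsto a+b\cos\theta$, where $a,b\in\R^d$. We allow $b=0$, and we likewise regard point masses as uniform measures on degenerate segments. The substitution $x_j=a_j+b_j\cos\theta_j$ turns a smooth element of $\Sup(r,m,D)$ into a periodic superposition. By Propositions \ref{pTensor} and \ref{pCircle}, arcsine laws therefore have the XOR property with constant $c_0$.

\begin{lemma}\label{lUniform}
Uniform measures on segments have the XOR property with constant $2c_0/\pi$.
\end{lemma}

\begin{proof}
It suffices to decompose $U_1$. The law of $R\cos\theta$ has density $p_R(x)=\pi^{-1}(R^2-x^2)^{-1/2}$ on $(-R,R)$. For $|x|<1$, the substitution $z=R^2$ gives
\begin{equation}\label{eArcsineMixture}
	\int_0^1p_R(x)\,d\rho(R)=\frac12,\quad\text{where }d\rho(R)=\frac{R\,dR}{\sqrt{1-R^2}}.
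\end{equation}
Thus $U_1$ is a mixture of arcsine laws. If $|y|\leq|x|<R\leq1$, then $p_R(y)\geq1/\pi$. By symmetry in $x$ and $y$, it follows that
\[
	\int_0^1p_R(x)p_R(y)\,d\rho(R)\geq\frac1{2\pi}=\frac2\pi\cdot\frac14,\quad x,y\in(-1,1).
\]
Since $\Var_\mu f=\frac12\iint(f(x)-f(y))^2\,d\mu(x)\,d\mu(y)$, Lemma \ref{lMixture} applies with $\eta=2/\pi$.
\end{proof}

\begin{lemma}\label{lLine}
Log-concave measures supported on lines have the XOR property with constant $c_0/(18\pi)$.
\end{lemma}

\begin{proof}
Point masses need no decomposition. Let $\mu$ have an upper semicontinuous log-concave density $p$ on $\R$, with maximum $p_*=p(x_0)$. For $k\geq1$, let $I_k=\{p>2^{-k}p_*\}$, which is a bounded interval of positive length. If $j\leq k$, log-concavity shows that the dilation with center $x_0$ and ratio $j/k$ maps $I_k$ into $I_j$. Hence
\[
	|I_k|\leq\frac kj|I_j|\leq(k-j+1)|I_j|.
\]
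The numbers $\rho_k=2^{-k-1}p_*|I_k|$ therefore satisfy $\sum_{k\geq j}\rho_k\leq4\rho_j$.

Let $\tilde p=\sum_{k\geq1}2^{-k-1}p_*1_{I_k}$. Then $\tilde p\leq p\leq2\tilde p$. Consequently $\mu$ is a mixture of the uniform measures on the $I_k$, with weights $\rho_k$, and of point masses, which account for $p-\tilde p$.

Let $f$ take the values $\pm1$, and let $a_k$ and $V_k$ be its mean and variance on $I_k$. The average of $|f-a_k|$ over $I_k$ is $1-a_k^2=V_k$. Since $|I_k|\leq2|I_{k-1}|$, we get $|a_{k-1}-a_k|\leq2V_k$ for $k\geq2$. The average of $|f-a_1|$ over $I_k$ is thus at most $V_k+2\sum_{j\leq k}V_j$. It follows that
\begin{multline*}
	\Var_\mu f=\iint|f(x)-f(y)|\,d\mu(x)\,d\mu(y)\leq4\int_\R|f-a_1|\,\tilde p\,dx
	\\ \leq4\sum_k\rho_k\left(V_k+2\sum_{j\leq k}V_j\right)\leq36\sum_k\rho_kV_k.
\end{multline*}
We conclude by Lemmas \ref{lMixture} and \ref{lUniform}, with $\eta=1/36$.
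\end{proof}

\subsection{Proof of Theorem \ref{tXOR}}

The last reduction uses localization \cite{LoSi1993}, a familiar source of dimension-free inequalities for polynomials \cite{CaWr2001}. We need the following Euclidean case of Theorem 1.2 of \cite{Kl2017}. Let $\mu$ be a probability measure on $\R^d$, $d\geq2$, with a smooth positive log-concave density, and let $g$ be a bounded Borel function with $\int g\,d\mu=0$. Then $\mu=\int\mu^z\,d\rho(z)$ for a probability measure $\rho$, where almost every $\mu^z$ is a log-concave probability measure supported on a line (possibly a point mass) and satisfies $\int g\,d\mu^z=0$.

For $f$ with values $\pm1$, we apply this to $g=f-\int f\,d\mu$. The variance of such an $f$ is determined by its mean, so Lemma \ref{lMixture} applies with $\eta=1$. Together with Lemma \ref{lLine}, which also covers $d=1$, this shows that measures with smooth positive log-concave densities have the XOR property with constant
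\[
	\frac{c_0}{18\pi}>10^{-7}=c.
\]

Now let the $\mu_j$ be arbitrary log-concave measures. Restricting a polynomial to an affine subspace does not raise its degree. We may therefore discard point masses and assume that each $\mu_j$ has a density on $\R^{d_j}$. The convolutions of this density with narrow Gaussians are smooth, positive, and log-concave, and they converge to it in $L^1$. Since $F$ and the $f_j$ in (\ref{eProperty}) are bounded, that inequality passes to the limit.

Next, let $f_j$ take values in $[-1,1]$. Put $f_j^z=1$ where $f_j>z$, and $f_j^z=-1$ elsewhere. Then
\[
	f_j=\frac12\int_{-1}^1f_j^z\,dz,\quad\Var_{\mu_j}f_j\leq\frac12\int_{-1}^1\Var_{\mu_j}f_j^z\,dz,
\]
the second relation by convexity of the variance. We average the square root of (\ref{eProperty}) for $f_1^{z_1},\dots,f_n^{z_n}$ over $z\in[-1,1]^n$. The Cauchy--Schwarz inequality then gives (\ref{eProperty}) for $f_1,\dots,f_n$, with $\gamma=c$.

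Since $1-y\leq e^{-y}$, we have proved (\ref{eXOR}) for smooth $F$. Both sides are continuous in $F\in L^2(\mu)$, so the density statement in Section \ref{ssBackground} completes the proof of Theorem \ref{tXOR}.

\section{Admissible weights for Lipschitz phases}\label{sPhases}

When $f$ is Lipschitz and has modulus one, no smoothing is needed. The choice $v_0=f$, $v_1=0$, $\nabla=0$ satisfies (A) with $\omega=1$, and we show that a small perturbation lowers this constant. In this section, we take
\[
	t=(2D+4)^{-2},\quad w=t^D/2.
\]
By (\ref{eLambda}), $\lambda_k\leq(1+|k|)t^{|k|/2}$, and the right side decreases with $|k|$. Hence
\begin{equation}\label{eSmallt}
	\lambda_0=1,\qquad\lambda_k\leq\frac13\quad(k\neq0),\qquad\lambda_k\leq\frac12t^{D/2}=\sqrt{\frac w2}\quad(|k|>D).
\end{equation}

\subsection{A perturbation argument}

\begin{proposition}\label{pPhase}
Let $\varphi:\T\to\R$ be a Lipschitz function which is not a trigonometric polynomial of degree at most $D$. Then some constant $\vartheta<1$ is an admissible weight for $f=e^{-i\varphi}$.
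\end{proposition}

\begin{proof}
Write $\varphi'=q+g$, where $q$ is the part of the Fourier series with $|k|\leq D$. The function $g$ is real, bounded, and nonzero. Let $\mathcal{D}=-i\partial_\theta-q$ and $\psi_0=e^{i\varphi}$, so that $\mathcal{D}\psi_0=g\psi_0$. For a function $V\in C^\infty(\T)$ to be chosen, let $W=iV'-qV$. Then $\int V\mathcal{D}\psi=\int W\psi$ for every Lipschitz $\psi$. For $\kappa>0$, the choice
\[
	\nabla=\kappa\mathcal{D},\quad v_0=f-\kappa^2\sqrt{w}\,W,\quad v_1=\kappa V
\]
therefore satisfies (\ref{eTraceCondition}).

If $a$ is a Lipschitz function, then $\|a\psi\|_t$ and $\|a\mathcal{D}\psi\|_t$ are bounded by multiples of $\|\psi\|$. This is because $a\psi'=(a\psi)'-a'\psi$ and the sequence $(1+k^2)\lambda_k$ is bounded. Thus the form $Q$ in (\ref{eNormCondition}) extends to a bounded Hermitian form on $L^2(\T)$. For fixed $V$, we have $Q=Q_0+\kappa^2Q_1+O(\kappa^4)$ in norm, where
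\begin{align*}
	Q_0(\psi)&=\|f\psi\|_t^2,\\
	Q_1(\psi)&=\|f\mathcal{D}\psi\|_t^2+\|V\psi\|_t^2-2\sqrt{w}\,\re\langle W\psi,f\psi\rangle_t.
\end{align*}

The form $Q_0$ is diagonal in the orthonormal basis $\{e^{ik\theta}\psi_0\}$, with eigenvalues $\lambda_k$. By (\ref{eSmallt}), its largest eigenvalue $1$ is simple and isolated, with eigenvector $\psi_0$. First-order perturbation theory gives
\begin{equation}\label{eTopEigenvalue}
	\sup_{\|\psi\|=1}Q(\psi)=1+\kappa^2Q_1(\psi_0)+O(\kappa^4).
\end{equation}
Since $f\psi_0=1$, we have
\[
	Q_1(\psi_0)=\|g\|_t^2+\|V\psi_0\|_t^2-2\sqrt{w}\,\re\int Vg\psi_0.
\]
As $V\to fg$ in $L^2$, this tends to $2\|g\|_t^2-2\sqrt{w}\,\|g\|^2$. The limit is negative by (\ref{eSmallt}), because $g$ has only frequencies $|k|>D$. We fix a smooth $V$ for which $Q_1(\psi_0)<0$, and we then take $\kappa$ so small that (\ref{eTopEigenvalue}) is less than one.
\end{proof}

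\subsection{Proof of Theorem \ref{tPhase}}

We may assume that $F$ is smooth. For all $R$ sufficiently close to $1$, the restriction of $\phi$ to $[-R,R]$ is not a polynomial of degree at most $D$. An even trigonometric polynomial of degree at most $D$ is a polynomial of degree at most $D$ in $\cos\theta$. Hence Proposition \ref{pPhase} applies to
\[
	f_R(\theta)=e^{-i\phi(R\cos\theta)}
\]
for these $R$. By countable subadditivity, there are a number $\vartheta<1$ and a set $\Omega_0\subset[0,1]$ of positive outer measure such that $\vartheta$ is admissible for $f_R$ whenever $R\in\Omega_0$. Let $\Omega$ be the closure of $\Omega_0$. Put $\vartheta_R=\vartheta$ for $R\in\Omega$, and $\vartheta_R=1$ otherwise.

For $R_1,\dots,R_n\in[0,1]$, let $G(\theta)=F(R_1\cos\theta_1,\dots,R_n\cos\theta_n)$. We claim that
\[
	\left|\int G\,(f_{R_1}\otimes\dots\otimes f_{R_n})\right|^2\leq r\,2^m\vartheta_{R_1}\cdots\vartheta_{R_n}\int|G|^2.
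\]
If no $R_j$ lies in $\Omega\setminus\Omega_0$, this is Proposition \ref{pTensor}, since the constant $1$ always satisfies (B). The remaining cases follow because both integrals are continuous in $(R_1,\dots,R_n)$.

We take square roots and integrate in each $R_j$ with respect to the measure $\rho$ of (\ref{eArcsineMixture}). The Cauchy--Schwarz inequality gives the assertion of Theorem \ref{tPhase}, with
\[
	c_1=(1-\vartheta)\rho(\Omega)>0.
\]

\section{Sharpness and applications}\label{sComputations}

We first give the three constructions in Theorem \ref{tSharp}. We then deduce the corollaries and apply one of them to two familiar families of superpositions.

\subsection{Proof of Theorem \ref{tSharp}}

For part (\ref{iCorrelation}), suppose first that $D<8$, and take $P=\pi(x_1+\dots+x_n)$. The modulus of the integral is $(2/\pi)^n\geq e^{-8n/D}$. If $D\geq8$, let $g(x)=\max(-1,\min(1,Dx))$, and let $p$ be the orthogonal projection of $g$ in $L^2(U_1)$ onto the polynomials of degree at most $D$. The Legendre operator has eigenvalues $k(k+1)$, so
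\[
	\int(g-p)^2\,dU_1\leq\frac1{D^2}\int(1-x^2)g'(x)^2\,dU_1\leq\frac1D.
\]
We also have $\int(g-\sgn)^2\,dU_1=1/(3D)$, and therefore $\int(p-\sgn)^2\,dU_1\leq3/D$. Since $\sgn x=e^{-i\pi(\sgn x-1)/2}$ for $x\neq0$,
\[
	\re\int e^{i\pi(p-1)/2}\sgn\,dU_1=\int\cos\left(\frac\pi2(p-\sgn)\right)dU_1\geq1-\frac4D\geq e^{-8/D}.
\]
The polynomial $P(x)=\frac\pi2\sum_j(p(x_j)-1)$ thus has the required property.

For part (\ref{iExact}), divide the variables into $\lceil n/D\rceil$ groups of size at most $D$. Then $\chi_n$ is a function of the products of the variables in these groups.

For part (\ref{iTerms}), divide the variables into $k\leq\min(n,4n/D)$ groups of size at most $D/2$, and let $A_1,\dots,A_k$ be the corresponding products. Set
\[
	\delta=\frac{\eps}{20n},\quad T=\frac{36n}{\eps^2}.
\]
The mean of $-\log|x_1\cdots x_n|$ is $n$. By Markov's inequality, there is a set of measure at most $n/T$ outside which $e^{-T}\leq|A_l|\leq1$ for every $l$.

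We approximate $\sgn A$ by exponentials of quadratic polynomials in $A$. The function $\Gamma(y)=2\pi^{-1/2}e^y\exp(-e^{2y})$ has integral $1$, has total variation less than $1$, and satisfies $\Gamma(y)\leq2e^{-|y|}$. Each of its Riemann sums with step $\delta$ is therefore within $\delta$ of $1$. Let
\[
	S(A)=\frac{2\delta}{\sqrt\pi}\sum_je^{j\delta}A\exp(-e^{2j\delta}A^2)=\delta\sgn(A)\sum_j\Gamma(j\delta+\log|A|),
\]
where $j$ runs over the integers with $|j\delta|\leq T+\log(1/\delta)+1$. Then $|S|\leq1+\delta$. When $e^{-T}\leq|A|\leq1$, the omitted terms of the Riemann sum add up to at most $3\delta$, so $|S(A)-\sgn A|\leq4\delta$.

Replace the linear factor $A$ in each term by $\sinh(\eta A)/\eta$, with $\eta$ so small that the resulting function $\tilde S$ is within $\delta$ of $S$ on $[-1,1]$. Then $\tilde S$ is a linear combination of $N\leq(2n/\eps)^{O(1)}$ exponentials of real quadratic polynomials. Expanding the product, we see that
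\[
	F=\tilde S(A_1)\cdots\tilde S(A_k)\in\Sup(N^k,1,D).
\]
Outside the exceptional set, $|F-\chi_n|\leq(1+5\delta)^n-1\leq\eps/2$. On the whole cube, $|F|\leq(1+2\delta)^n\leq2$. Hence
\[
	\|F-\chi_n\|_{L^2(U_n)}^2\leq\frac{\eps^2}4+\frac{9n}T\leq\eps^2,
\]
which proves Theorem \ref{tSharp}.

\subsection{Proofs of the corollaries}\label{ssCorollaries}

For Corollary \ref{cPrediction}, let $\sigma(P(X))$ be the conditional expectation of $f(X)$ given $P(X)$, and let $F=\sigma\circ P$. Then $\int Ff\,d\mu=\int F^2\,d\mu$, so Theorem \ref{tXOR} with $r=1$ gives $\int F^2\,d\mu\leq2^me^{-cn/D}$. The two conditional laws have densities $1\pm\sigma$ with respect to the law of $P(X)$. Their total variation distance is therefore $\int|F|\,d\mu$, which is at most $\|F\|_{L^2(\mu)}$.

The other two corollaries use the following observation. If $|\langle F,H\rangle|^2\leq B\|F\|^2$ in a Hilbert space, then
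\begin{equation}\label{eDistance}
	\|F-H\|^2\geq\|H\|^2-2\sqrt{B}\,\|F\|+\|F\|^2\geq\|H\|^2-B.
\end{equation}
With $H=f$, this and Theorem \ref{tXOR} give Corollary \ref{cApproximation}.

For Corollary \ref{cHierarchy}, apply Theorem \ref{tPhase} with $\phi(x)=x^{D+1}$ to both $F$ and $\overline{F}$. This shows that (\ref{eDistance}) holds with $B=r2^me^{-c_1n}$. Moreover,
\[
	\|H\|_{L^2(U_n)}^2=\frac12+\frac12\re(\zeta^n),\quad\zeta=\int e^{2ix^{D+1}}\,dU_1(x),
\]
and $|\zeta|<1$. It is enough to choose $c_D>0$ with $e^{-c_D}\geq\max(|\zeta|,e^{-c_1})$.

\subsection{Examples}

\begin{example}
Consider a sum of the form appearing in Kolmogorov's theorem,
\[
	F(x)=\sum_{s=1}^{2n+1}\sigma_s\left(\sum_{j=1}^np_{sj}(x_j)\right),
\]
in which the $\sigma_s$ are continuous and the $p_{sj}$ are polynomials of degree at most $D$. If $\|F-\chi_n\|^2_{L^2(U_n)}\leq1/2$, then Corollary \ref{cApproximation} forces
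\[
	D\geq\frac{cn}{\log(8n+4)}.
\]
This holds however irregular the outer functions are, and even though the inner functions may be chosen to suit $\chi_n$.
\end{example}

\begin{example}
Let $x_1,\dots,x_N\in[-1,1]^d$ be the inputs of an attention layer. One output coordinate of one head, at a fixed position, has the form
\[
	\frac{\sum_{j=1}^Ne^{q_j(x)}l_j(x)}{\sum_{j=1}^Ne^{q_j(x)}},
\]
with $q_j$ quadratic and $l_j$ affine. This function lies in $\Sup(1,2N,2)$. By Corollary \ref{cApproximation}, a sum of $r$ heads is at squared distance at least $1-r4^Ne^{-cNd/2}$ from $\chi_{Nd}$ in $L^2(U_{Nd})$. Once $d$ exceeds an absolute constant, squared error $1/2$ therefore requires a number of heads exponential in $Nd$, whatever the ranks and sizes of their weight matrices.
\end{example}

\begin{thebibliography}{99}

\bibitem{BKSSZ2010}
A.~Bhattacharyya, S.~Kopparty, G.~Schoenebeck, M.~Sudan, and D.~Zuckerman.
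Optimal testing of Reed--Muller codes.
In \emph{Proc.\ 51st IEEE Symposium on Foundations of Computer Science}, 2010.

\bibitem{Br2026}
J.~Bruna.
The multiscale single-index model: a stylized model for hierarchical feature learning.
arXiv:2607.03347, 2026.

\bibitem{CaWr2001}
A.~Carbery and J.~Wright.
Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$.
\emph{Math.\ Res.\ Lett.}, 8:233--248, 2001.

\bibitem{CHLLTV2026}
E.~Chattopadhyay, P.~Hatami, C.~H. Lee, S.~Lovett, A.~Tal, and E.~Viola.
Exponential correlation bounds for polynomials.
arXiv:2609.28839, 2026.

\bibitem{Da2017}
A.~Daniely.
Depth separation for neural networks.
In \emph{Proc.\ Conference on Learning Theory}, 2017.

\bibitem{ElSh2016}
R.~Eldan and O.~Shamir.
The power of depth for feedforward neural networks.
In \emph{Proc.\ Conference on Learning Theory}, 2016.

\bibitem{GKKS2014}
A.~Gupta, P.~Kamath, N.~Kayal, and R.~Saptharishi.
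Approaching the chasm at depth four.
\emph{J.~ACM}, 61(6), 2014.

\bibitem{Kan2011}
D.~M. Kane.
The Gaussian surface area and noise sensitivity of degree-$d$ polynomial threshold functions.
\emph{Comput.\ Complexity}, 20:389--412, 2011.

\bibitem{Ka2012}
N.~Kayal.
An exponential lower bound for the sum of powers of bounded degree polynomials.
Electronic Colloquium on Computational Complexity, Report TR12-081, 2012.

\bibitem{Kl2017}
B.~Klartag.
Needle decompositions in Riemannian geometry.
\emph{Mem.\ Amer.\ Math.\ Soc.}, 249(1180), 2017.

\bibitem{Ko1957}
A.~N. Kolmogorov.
On the representation of continuous functions of many variables by superposition of continuous functions of one variable and addition.
\emph{Dokl.\ Akad.\ Nauk SSSR}, 114:953--956, 1957.

\bibitem{KuSa2017}
M.~Kumar and S.~Saraf.
Arithmetic circuits with locally low algebraic rank.
\emph{Theory Comput.}, 13, 2017.

\bibitem{LoSi1993}
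L.~Lov\'asz and M.~Simonovits.
Random walks in a convex body and an improved volume algorithm.
\emph{Random Structures Algorithms}, 4:359--412, 1993.

\bibitem{Re2026}
O.~Reardon-Smith.
Exponential lower bounds on ranks in fermionic and bosonic linear optics.
arXiv:2610.03699, 2026.

\bibitem{SaReVa2024}
I.~Safran, D.~Reichman, and P.~Valiant.
Depth separations in neural networks: separating the dimension from the accuracy.
arXiv:2402.07248, 2024.

\bibitem{VJOB2022}
L.~Venturi, S.~Jelassi, T.~Ozuch, and J.~Bruna.
Depth separation beyond radial functions.
\emph{J.~Mach.\ Learn.\ Res.}, 23, 2022.

\bibitem{ViWi2008}
E.~Viola and A.~Wigderson.
Norms, XOR lemmas, and lower bounds for polynomials and protocols.
\emph{Theory Comput.}, 4:137--168, 2008.

\bibitem{ViHe1967}
A.~G. Vitushkin and G.~M. Henkin.
Linear superpositions of functions.
\emph{Russian Math.\ Surveys}, 22(1):77--125, 1967.

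\bibitem{WWLL2026}
F.~Wei, K.-W. Wu, Z.~Liu, and Z.-W. Liu.
Robust exponential lower bounds for fermionic and bosonic Gaussian ranks.
arXiv:2610.02172, 2026.

\end{thebibliography}

\end{document}
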